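% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoRunningHeads
\NoBlackBoxes
\document

\def\Z{\Bbb Z}
\def\ov{\overline}
\def\tr{\triangleleft}

\topmatter
\title A short proof of the classification of set-theoretical solutions
to the quantum Yang-Baxter equation
\endtitle

\abstract
Etingof, Schedler and Soloviev showed that nondegenerate unitary
set-theoretical solutions to the quantum Yang-Baxter equation on a set
$X$ are classified by groups which act on $X$ and have a bijective
1-cocycle with coefficients in $\Z^X$. We give a short self-contained
proof of this theorem, as an equivalence of categories and for sets of
any cardinality. Both directions follow from one lemma about a family
of maps of the group into itself.
\endabstract
\endtopmatter

\head 0. Introduction\endhead

A set-theoretical solution to the quantum Yang-Baxter equation is a
permutation $R$ of the square of a set $X$ such that
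$$
R^{12}R^{13}R^{23}=R^{23}R^{13}R^{12}\text{ on }X^3.
$$
The problem of describing these permutations was posed by Drinfeld
\cite{Dr}. For nondegenerate unitary solutions, Etingof, Schedler and
Soloviev translated it into group theory. They attached to a solution
its structure group $G_X$, together with a 1-cocycle $\pi$ from $G_X$ to
the free abelian group $\Z^X$. They proved that $\pi$ is bijective, and
that every bijective 1-cocycle with coefficients in $\Z^X$ arises in
this way (\cite{ESS}, Proposition 2.5 and Theorems 2.9, 2.10).

The hard point is the bijectivity of $\pi$. In \cite{ESS} the inverse map
is built by induction on the length of an element of $\Z^X$. An identity
with three cases, according to the signs of two letters, shows that the
map is well defined, and two more inductions show that it inverts $\pi$.
Other approaches have been found. Soloviev \cite{So} defines the inverse
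recursively on a free group and checks that it descends to a quotient.
Lu, Yan and Zhu \cite{LYZ} extend the solution from $X$ to the whole
structure group. These two papers do not assume unitarity.
Gateva-Ivanova and Van den Bergh \cite{GV} obtain the corresponding
statement for monoids. Rump \cite{Ru} encodes a solution by one binary
operation, which he extends to $\Z^X$. Dehornoy \cite{De} develops a
calculus of iterated products for this operation, and Feingesicht
\cite{Fe} treats finite sets by monomial matrices and braces.

In this paper we obtain the theorem by letting $\Z^X$ act on $G_X$. The
group $G_X$ acts on $X$, and for $x\in X$ we let $\tau_x$ multiply an
element $a\in G_X$ on the left by the generator $a*x$. The defining
relations of $G_X$ say precisely that the maps $\tau_x$ commute, and
nondegeneracy makes them bijective. The resulting action of $\Z^X$ is
transitive, and $\pi$ carries it to the action by translations. So $\pi$
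is bijective. There is no induction on length and no word to be
rewritten. There are no signs to consider either, since inverses of
commuting permutations commute automatically. The same lemma, read
backwards, recovers a solution from a cocycle.

The formula for $\tau_x$ is not new. It is the step of the recursion in
\cite{ESS}, Section 2.3, and in the language of braces it is the addition
of a generator. What we have not seen elsewhere is the use of these maps
as permutations of the whole group, defined before anything is known
about $\pi$. The general device of replacing an argument about words by a
permutation action goes back to van der Waerden \cite{vdW}.

The paper is arranged as follows.

Chapter 1 fixes the terminology. Section 1.1 contains the definitions,
and in Section 1.2 we write a solution in a symmetric form.

Chapter 2 contains the proof. In Section 2.1 we establish the lemma on
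the maps $\tau_x$. In Section 2.2 we pass from solutions to cocycles, and
in Section 2.3 from cocycles to solutions. In Section 2.4 we conclude
that the two categories are equivalent. No result from the literature is
used.

Chapter 3 is not needed for the classification. There we derive from the
same lemma a theorem of Rump on finite sets (Section 3.1), and the
theorem of Lu, Yan, Zhu and Soloviev on non-unitary solutions
(Section 3.2).

\head 1. Solutions and cocycles\endhead

\subhead 1.1. Definitions\endsubhead

We use the terminology of \cite{ESS}. Throughout, $X$ is a nonempty set,
finite or infinite. It is convenient to compose $R$ with the flip of the
two factors, and to write the resulting bijection $S:X^2\to X^2$ as
$$
S(x,y)=(g_x(y),f_y(x)).
$$
Put $S^{12}=S\times id$ and $S^{23}=id\times S$. The Yang-Baxter equation
for $R$ becomes
$$
S^{12}S^{23}S^{12}=S^{23}S^{12}S^{23},\tag 1.1
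$$
and unitarity becomes $S^2=id$.

\proclaim{Definition 1.1} The pair $(X,S)$ is braided if (1.1) holds,
and nondegenerate if all the maps $f_x,g_x$ are bijective. A
nondegenerate braided pair with $S^2=id$ is called a nondegenerate
symmetric set, or simply a solution. A morphism $(X,S)\to(X',S')$ is a
map $h:X\to X'$ with $(h\times h)S=S'(h\times h)$.

The structure group $G_X$ has generators $\bar x$, $x\in X$, and a
relation $\bar x\bar y=\bar u\bar v$ for each equality $S(x,y)=(u,v)$.
\endproclaim

Let $\Z^X$ be the free abelian group with basis $t_x$, $x\in X$. Let
$\rho$ be a left action of a group $G$ on $X$. We write $a*x$ for
$\rho(a)x$, and extend the action to $\Z^X$ by $a*t_x=t_{a*x}$. A map
$\pi:G\to\Z^X$ is a {\it 1-cocycle} if
$$
\pi(ab)=b^{-1}*\pi(a)+\pi(b).\tag 1.2
$$
This means that $a\mapsto(a,\pi(a))$ is a homomorphism to the group
$G\ltimes\Z^X$ with product $(a,v)(b,w)=(ab,\,b^{-1}*v+w)$. In
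particular $\pi(1)=0$, and two cocycles which agree on generators of $G$
are equal.

\proclaim{Definition 1.2} If the 1-cocycle $\pi$ is a bijection, then
$(G,X,\rho,\pi)$ is called a bijective cocycle quadruple. A morphism to
another such quadruple $(G',X',\rho',\pi')$ consists of a map
$h:X\to X'$ and a homomorphism $\phi:G\to G'$ with
$$
h(a*x)=\phi(a)*h(x),\qquad \pi'\phi=h\pi,
$$
where $h$ is extended additively to $\Z^X$.
\endproclaim

\subhead 1.2. The symmetric form of an involution\endsubhead

The following way of writing $S$ underlies the cycle sets of Rump
\cite{Ru}.

\proclaim{Lemma 1.1} Let $f_x$, $x\in X$, be permutations of $X$, and
put $x*y=f_x^{-1}(y)$. There is exactly one involution $S$ of $X^2$
whose second component is $(x,y)\mapsto f_y(x)$. It is given by
$$
S(x*y,\,x)=(y*x,\,y).\tag 1.3
$$
\endproclaim

\demo{Proof} Every element of $X^2$ is uniquely of the form $(x*y,x)$.
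So (1.3) defines an involution, and its second component is as required.
Any involution with this second component exchanges $(x*y,x)$ with some
pair $(z,y)$. Then $f_y(z)=x$, that is, $z=y*x$.
$\square$\enddemo

\head 2. The classification\endhead

\subhead 2.1. Shifts\endsubhead

Let $G$ be a group acting on $X$, and let $x\mapsto\bar x$ be any map
$X\to G$. We abbreviate $\bar x*y$ to $x*y$, and put $T(x)=x*x$. For
$x\in X$ define the {\it shift} $\tau_x:G\to G$ by
$$
\tau_x(a)=\ov{a*x}\;a.\tag 2.1
$$

\proclaim{Lemma 2.1} (a) The shifts commute with each other if and only
if
$$
\ov{x*y}\;\bar x=\ov{y*x}\;\bar y\quad\text{for all }x,y\in X.\tag 2.2
$$

(b) The shifts are all bijective if and only if $T$ is bijective.

(c) If $\pi:G\to\Z^X$ is a 1-cocycle with $\pi(\bar x)=t_x$ for all $x$,
then
$$
\pi(\tau_x(a))=t_x+\pi(a).
$$
\endproclaim

\demo{Proof} (a) With $x'=a*x$ and $y'=a*y$ we have
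$$
\tau_y\tau_x(a)=\ov{x'*y'}\;\ov{x'}\;a.\tag 2.3
$$
So the equality $\tau_y\tau_x(a)=\tau_x\tau_y(a)$ is (2.2) for the pair
$x',y'$.

(b) The equation $\tau_x(a)=b$ is equivalent to the system $y=a*x$,
$a=\bar y^{-1}b$ in the unknowns $a,y$. Eliminating $a$, we get
$y*y=b*x$. Thus $\tau_x^{-1}(b)$ is in bijection with $T^{-1}(b*x)$.

(c) By (1.2), $\pi(\tau_x(a))=a^{-1}*t_{a*x}+\pi(a)=t_x+\pi(a)$.
$\square$\enddemo

\subhead 2.2. From solutions to cocycles\endsubhead

\proclaim{Proposition 2.2} Let $(X,S)$ be a solution.

(a) There is a unique action $\rho_X$ of $G_X$ on $X$ with
$\rho_X(\bar x)=f_x^{-1}$, and a unique 1-cocycle $\pi_X:G_X\to\Z^X$
with $\pi_X(\bar x)=t_x$.

(b) The cocycle $\pi_X$ is bijective.
\endproclaim

\demo{Proof} (a) The last component of (1.1) says that $f_yf_x=f_vf_u$
whenever $S(x,y)=(u,v)$. This gives the action. By Lemma 1.1, the
defining relations of $G_X$ are the relations (2.2). In
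$G_X\ltimes\Z^X$ the product
$$
(\ov{x*y},\,t_{x*y})(\bar x,\,t_x)=(\ov{x*y}\;\bar x,\ t_y+t_x)
$$
is symmetric in $x,y$. So $\bar x\mapsto(\bar x,t_x)$ extends to a
homomorphism, whose second component is $\pi_X$.

(b) If $z=T(x)$, then $g_z(x)=z$ by (1.3). Conversely, let $g_z(x)=z$.
Then $S$ exchanges $(z,x)$ and $(z,y)$, where $y=f_x(z)$. Hence
$g_z(y)=g_z(x)$, so $y=x$ and $z=T(x)$. Thus $T$ is bijective, with
inverse $z\mapsto g_z^{-1}(z)$.

By Lemma 2.1(a),(b), the shifts are commuting permutations of $G_X$. So
there is an action $v\mapsto\tau^v$ of $\Z^X$ on $G_X$ in which $t_x$
acts by $\tau_x$. The elements $a$ and $\bar ya$ always lie in one orbit,
because $\bar ya=\tau_x(a)$ for $x=a^{-1}*y$. As the $\bar y$ generate
$G_X$, there is only one orbit. Therefore the map $v\mapsto\tau^v(1)$ is
onto $G_X$. By Lemma 2.1(c), $\pi_X(\tau^v(1))=v$. So this map is also
injective, and $\pi_X$ is its inverse.
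$\square$\enddemo

\subhead 2.3. From cocycles to solutions\endsubhead

\proclaim{Proposition 2.3} Let $(G,X,\rho,\pi)$ be a bijective cocycle
quadruple. Put $\bar x=\pi^{-1}(t_x)$ and $f_x=\rho(\bar x)^{-1}$, and let
$S$ be the involution (1.3). Then the relations (2.2) hold in $G$, and
$(X,S)$ is a solution.
\endproclaim

\demo{Proof} By Lemma 2.1(c), the bijection $\pi$ turns the shifts into
translations of $\Z^X$. So they are commuting permutations. By Lemma
2.1(a),(b), the relations (2.2) hold and $T$ is bijective.

Let $S(z,x)=(u,y)$, so that $z=x*y$ and $u=y*x$. Letting both sides of
(2.2) act on $x$, we get $z*T(x)=u*u$, that is,
$$
\rho(\bar z)\,T=T\,g_z.\tag 2.4
$$
Hence $g_z$ is bijective, and $(X,S)$ is nondegenerate.

It remains to prove (1.1). For $a\in G$, formula (1.3) for the elements
$a*x$, $a*y$ reads
$$
S(\tau_x(a)*y,\ a*x)=(\tau_y(a)*x,\ a*y).\tag 2.5
$$
Define a map $\Phi:X^3\to X^3$ by
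$$
\Phi(x,y,z)=(\tau_y\tau_z(1)*x,\ \tau_z(1)*y,\ z).
$$
It is bijective, since one can solve successively for $z$, $y$ and $x$.
Formula (2.5) with $a=\tau_z(1)$ gives $S^{12}\Phi(x,y,z)=\Phi(y,x,z)$.
With $a=1$ it gives $S^{23}\Phi(x,y,z)=\Phi(x,z,y)$, because
$\tau_y\tau_z=\tau_z\tau_y$. Thus $\Phi$ conjugates $S^{12}$ and $S^{23}$
to the transpositions $(12)$ and $(23)$, which satisfy the braid
relation.
$\square$\enddemo

{\bf Remark.} The map $T$ and the identity (2.4) come from \cite{ESS},
Proposition 2.2, and $\Phi$ is the inverse of the map $J_3$ of
\cite{ESS}, Section 1.3. In \cite{ESS} the invertibility of $T$ for a
quadruple needs its own computation, and the components of (1.1) are
verified one at a time.

\subhead 2.4. The equivalence of categories\endsubhead

\proclaim{Theorem 2.4} (\cite{ESS}, Theorems 2.9, 2.10) The assignment
$$
F(X,S)=(G_X,X,\rho_X,\pi_X)
$$
is an equivalence from the category of nondegenerate symmetric sets to
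the category of bijective cocycle quadruples. In particular, it induces a
bijection between their isomorphism classes.
\endproclaim

\demo{Proof} By Proposition 2.2, $F(X,S)$ is a bijective cocycle
quadruple. By (1.3), a map $h:X\to X'$ is a morphism of solutions if and
only if
$$
h(x*y)=h(x)*h(y).\tag 2.6
$$
Such a map induces a homomorphism $\phi:G_X\to G_{X'}$ with
$\phi(\bar x)=\ov{h(x)}$. The identity $h(a*y)=\phi(a)*h(y)$ holds when
$a$ is a generator, hence for all $a$. So $\pi_{X'}\phi$ and $h\pi_X$ are
cocycles for the same action of $G_X$ on $\Z^{X'}$. They agree on
generators and are therefore equal. Thus $F(h)=(h,\phi)$ makes $F$ a
functor, which is clearly faithful.

Let $(h,\phi)$ be any morphism $F(X,S)\to F(X',S')$. Then
$\pi_{X'}(\phi(\bar x))=t_{h(x)}$, so $\phi(\bar x)=\ov{h(x)}$. This
implies (2.6), and $(h,\phi)=F(h)$. So $F$ is full.

Finally, take a bijective cocycle quadruple $(G,X,\rho,\pi)$, and let
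$(X,S)$ be the solution of Proposition 2.3. Since (2.2) holds in $G$,
there is a homomorphism $\phi:G_X\to G$ with
$\phi(\bar x)=\pi^{-1}(t_x)$. Comparing values on generators, we get
$\rho\phi=\rho_X$, and then $\pi\phi=\pi_X$. As $\pi$ and $\pi_X$ are
bijective, so is $\phi$. Hence $(id,\phi)$ is an isomorphism from
$F(X,S)$ to the given quadruple.
$\square$\enddemo

\head 3. Two more applications of shifts\endhead

\subhead 3.1. Finite sets\endsubhead

For a finite set, half of the nondegeneracy condition is superfluous.

\proclaim{Proposition 3.1} (\cite{Ru}) Let $X$ be finite, and let $S$ be
an involution of $X^2$ satisfying (1.1). If all $f_x$ are bijective, then
so are all $g_x$.
\endproclaim

\demo{Proof} Let $G$ be the group of permutations of $X$ generated by the
elements $\bar x=f_x^{-1}$. Lemma 1.1 and the last component of (1.1)
give (2.2), so the shifts of $G$ commute. Fix $z\in X$. Since $G$ is
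finite, $\bar z^{-1}$ is a product of generators $\bar y$, without
inverses. Each passage from an element $a$ to $\bar ya$ is performed by
some shift, so
$$
1=\tau_{x_1}\cdots\tau_{x_n}(\bar z)
=\tau_{x_1}\cdots\tau_{x_n}\tau_z(1)
=\tau_z(\tau_{x_1}\cdots\tau_{x_n}(1))
$$
for suitable $x_i$. By the proof of Lemma 2.1(b), $T^{-1}(z)$ is
nonempty. So $T$ is surjective, hence bijective. It remains to apply
(2.4), which was derived from (1.3) and (2.2) alone.
$\square$\enddemo

\subhead 3.2. Non-unitary solutions\endsubhead

Let $(X,S)$ be nondegenerate and braided, but drop the condition
$S^2=id$. As before, the last component of (1.1) gives an action of $G_X$
on $X$ with $x*y=f_x^{-1}(y)$. Define an operation $\tr$ on $X$ by
$$
S(x*y,\,x)=(y*(x\tr y),\,y).\tag 3.1
$$
In other words, $S(x,y)=(u,v)$ implies $y\tr v=f_v(u)$. The role of
$\Z^X$ is now played by the {\it derived structure group} $A_X$ of
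\cite{So}, which has generators $t_x$ and relations
$t_yt_x=t_{x\tr y}t_y$.

\proclaim{Theorem 3.2} (\cite{LYZ}; \cite{So}, Theorem 2.5) The formula
$a*t_x=t_{a*x}$ defines an action of $G_X$ on $A_X$ by automorphisms.
There is a unique map $\pi:G_X\to A_X$ with $\pi(\bar x)=t_x$ and
$\pi(ab)=(b^{-1}*\pi(a))\,\pi(b)$, and this map is bijective.
\endproclaim

\demo{Proof} We first check, as in \cite{So}, that $G_X$ preserves $\tr$.
Given $y,v,z\in X$, put $x=y*v$, so that $S(x,y)=(u,v)$ for some $u$. The
last two components of (1.1) at $(x,y,z)$ show that
$S(w,f_z(y))=(f_{g_v(z)}(u),f_z(v))$ for some $w$. Hence
$$
f_z(y)\tr f_z(v)=f_{f_z(v)}f_{g_v(z)}(u)=f_zf_v(u)=f_z(y\tr v).
$$
So $G_X$ acts on $A_X$. By (3.1), the relations of $G_X$ are
$$
\ov{x*y}\;\bar x=\ov{y*(x\tr y)}\;\bar y.\tag 3.2
$$
Under the assignment $\bar x\mapsto(\bar x,t_x)\in G_X\ltimes A_X$, the
two sides of (3.2) get the second components $t_yt_x$ and
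$t_{x\tr y}t_y$, which are equal. This gives $\pi$.

Next, $T$ is bijective (compare \cite{LV}, Section 2, and \cite{JP}). If
$T(y)=z$, then (3.1) gives $g_z(y)=y*(y\tr y)=z\tr z$, so $z$ determines
$y$. For surjectivity, take any $z$ and put $y=g_z^{-1}(z)$. Then
$S(z,y)=(z,v)$ for some $v$, so $\bar y=\bar v$ in $G_X$. Hence
$f_v(z)=f_y(z)=v$, that is, $T(v)=z$.

By Lemma 2.1(b), the shifts are permutations of $G_X$. By (2.3), (3.2)
and the invariance of $\tr$, they satisfy
$\tau_y\tau_x=\tau_{x\tr y}\tau_y$. So they define an action
$p\mapsto\tau^p$ of $A_X$ on $G_X$. It is transitive for the same reason
as in Proposition 2.2. Since $\pi(\tau_x(a))=t_x\pi(a)$, we have
$\pi(\tau^p(1))=p$. Thus $\pi$ is inverse to the surjection
$p\mapsto\tau^p(1)$.
$\square$\enddemo

\Refs
\widestnumber\key{vdW}

\ref\key De\by P. Dehornoy
\paper Set-theoretic solutions of the Yang-Baxter equation, RC-calculus,
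and Garside germs
\jour Adv. Math.\vol 282\yr 2015\pages 93--127\endref

\ref\key Dr\by V. Drinfeld
\paper On some unsolved problems in quantum group theory
\jour Lecture Notes in Math.\vol 1510\yr 1992\pages 1--8\endref

\ref\key ESS\by P. Etingof, T. Schedler, A. Soloviev
\paper Set-theoretical solutions to the quantum Yang-Baxter equation
\jour Duke Math. J.\vol 100\yr 1999\pages 169--209
\finalinfo (statements are numbered as in arXiv:math/9801047)\endref

\ref\key Fe\by E. Feingesicht
\paper Dehornoy's class and Sylows for set-theoretical solutions of the
Yang-Baxter equation
\paperinfo arXiv:2302.02652\endref

\ref\key GV\by T. Gateva-Ivanova, M. Van den Bergh
\paper Semigroups of $I$-type
\jour J. Algebra\vol 206\yr 1998\pages 97--112\endref

\ref\key JP\by P. Jedli\v cka, A. Pilitowska
\paper Diagonals of solutions of the Yang-Baxter equation
\paperinfo arXiv:2402.15652\endref

\ref\key LV\by V. Lebed, L. Vendramin
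\paper On structure groups of set-theoretic solutions to the Yang-Baxter
equation
\paperinfo arXiv:1707.00633\endref

\ref\key LYZ\by J.-H. Lu, M. Yan, Y.-C. Zhu
\paper On the set-theoretical Yang-Baxter equation
\jour Duke Math. J.\vol 104\yr 2000\pages 1--18\endref

\ref\key Ru\by W. Rump
\paper A decomposition theorem for square-free unitary solutions of the
quantum Yang-Baxter equation
\jour Adv. Math.\vol 193\yr 2005\pages 40--55\endref

\ref\key So\by A. Soloviev
\paper Non-unitary set-theoretical solutions to the quantum Yang-Baxter
equation
\jour Math. Res. Lett.\vol 7\yr 2000\pages 577--596\endref

\ref\key vdW\by B. L. van der Waerden
\paper Free products of groups
\jour Amer. J. Math.\vol 70\yr 1948\pages 527--528\endref

\endRefs
\enddocument
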